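# Max-linear tail dependence without pure variables: optimal rates in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulin and Bücher estimate the number $K$ of factors and the $d\times K$ loading matrix of a max-linear tail dependence model at the rate $(\log d/n)^{r/(2r+1)}$, where $r$ is a second-order exponent. They require a pure variable for every factor and a lower bound on the nonzero loadings. For bounded row sparsity, we show that the minimax rate is
$$(\log K/n)^{r/(2r+1)}+(\log d/n)^{r/(r+1)},$$
with no lower bound on the loadings. The second term is also the sharp threshold for support recovery. Both results hold without pure variables, for arbitrary separated columns, if the second-order condition is imposed on margins of a fixed higher order. The estimators use only ranks and run in polynomial time.

## 1. Introduction

### 1.1 The model

We observe $n$ independent copies of $X\in\mathbb R^d$, $d\ge2$, with unknown continuous marginal distribution functions $F_j$. Put $U_j=1-F_j(X_j)$. Let $A\in[0,1]^{d\times K}$ have unit row sums and no zero column. We say that $X$ has *loading matrix* $A$ if, for all nonempty $J\subset[d]$ and $x\in(0,\infty)^J$,
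$$\lim_{t\to0}t^{-1}\,\mathbb P(U_j\le tx_j\ \forall j\in J)=R_J(x):=\sum_{a=1}^K\min_{j\in J}A_{ja}x_j. \tag{1}$$
By inclusion–exclusion, this says that the stable tail dependence function is $\sum_a\max_jA_{ja}x_j$. The tail correlations are $\chi(j,\ell)=\sum_a\min(A_{ja},A_{\ell a})$.

Let $S_j=\{a:A_{ja}>0\}$, and let $s\ge2$ be an integer bounding all $|S_j|$. Then $K\le sd$. Let $\eta(A)$ be the smallest positive entry of $A$. Define the *column separation*
$$\gamma(A)=\min_{a\ne b}\max_{j,\ell}|A_{ja}A_{\ell b}-A_{jb}A_{\ell a}|\in[0,1],$$
with $\gamma(A)=1$ if $K=1$. Three facts follow from the definition.

- Every column has an entry of size at least $\gamma(A)$.
- $\gamma(A)=1$ exactly when every factor $a$ has a row with $A_{ja}=1$. This is the *pure variable assumption*.
- $\gamma(A)>0$ exactly when no two columns are proportional. This is necessary for identifying $K$, since merging proportional columns does not change (1).

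For $u\le1$ define the bias functions
$$\beta_\chi(u)=\sup_{t\le u}\max_{j,\ell}\big|t^{-1}\mathbb P(U_j\le t,U_\ell\le t)-\chi(j,\ell)\big|,$$
$$\beta_m(u)=\max_{1\le|J|\le m}\ \sup_{x\in(0,u]^J}\frac{|\mathbb P(U_j\le x_j\ \forall j\in J)-R_J(x)|}{\|x\|_\infty}.$$
Set both to $\infty$ for $u>1$. Note that $\beta_\chi\le\beta_m$ for $m\ge2$.

The loss is $\operatorname{dist}(\hat A,A)=\min_\pi\max_{j,a}|\hat A_{j\pi(a)}-A_{ja}|$, where $\pi$ runs over column permutations. It is infinite if $\hat K\ne K$. Supports are also compared up to column permutation.

### 1.2 Previous results

To my knowledge, the best high-dimensional guarantee for this model is that of Boulin and Bücher [1, Theorems 3.2, 3.4 and 3.6], which builds on [3, 4]. They assume pure variables and $\beta_\chi(u)\le Mu^r$. Put $\varepsilon=(\log(4d/\delta)/n)^{r/(2r+1)}$. If $\eta(A)\ge C\varepsilon$, then with probability at least $1-\delta$ their maximum-clique estimator recovers $K$ and the support of $A$, with row-wise Euclidean error at most $C\sqrt s\,\varepsilon$. Their asymptotic theorem takes $\delta=n^{-2}$ and $\eta(A)$ bounded below, which forces bounded row sparsity.

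Their later paper [2] treats a different model, with dependent factors, and keeps the pure variable assumption. Without pure variables there are fixed-dimension results on M-estimation [5], clustering [6, 7], order selection [8] and Wasserstein minimax rates [9]. The bivariate rate $n^{-r/(2r+1)}$ is due to Drees and Huang [10]. Related high-dimensional work concerns linearizations of empirical tail dependence functions [11] and extremal directions [12].

### 1.3 New results

Fix $s\ge2$, $\gamma\in(0,1]$ and $r,M>0$. Consider two classes of laws whose loading matrices satisfy $|S_j|\le s$:

- $\mathcal P$: $\gamma(A)=1$ and $\beta_\chi(u)\le Mu^r$ for $u\le1$. This is the class of [1] with no condition on $\eta(A)$.
- $\mathcal Q$: $\gamma(A)\ge\gamma$ and $\beta_{2s}(u)\le Mu^r$ for $u\le1$. There need be no pure variable, columns may have the same support, and $K$ may exceed $d$.

For example, let $X_j=\max_aA_{ja}Z_a$ with independent unit Fréchet factors. Then
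$$\mathbb P(\exists j\in J:U_j\le x_j)=1-\exp\Big(-\sum_a\max_{j\in J}A_{ja}|\log(1-x_j)|\Big).$$
Taylor expansion and inclusion–exclusion give $\beta_m(u)\le M_mu$, with $M_m$ depending only on $m$. So the bias condition of $\mathcal Q$ holds with $r=1$ for every $A$.

For $\delta\in(0,1)$ put
$$\lambda=\log\frac{2d}\delta,\qquad\lambda_K=\log\frac{2K}\delta,\qquad\varphi=\Big(\frac{\lambda_K}n\Big)^{\frac r{2r+1}},\qquad\psi=\Big(\frac\lambda n\Big)^{\frac r{r+1}}.$$
In the next two theorems, $C,c>0$ depend only on $s,\gamma,r,M$.

**Theorem 1 (upper bounds).** *For each of the classes $\mathcal P$ and $\mathcal Q$ there are rank-based polynomial-time estimators $\hat A$ and $\tilde A$, which use no knowledge of $K$, with the following property. If $\lambda\le cn$, then under every law in the class, with probability at least $1-\delta$:*

*(a) $\hat K=K$ and $\operatorname{dist}(\hat A,A)\le C(\varphi+\psi)$;*

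*(b) if $\eta(A)\ge C\psi$, then $\tilde A$ has exactly the support of $A$.*

*Part (a) can be achieved without knowing $r$ and $M$, at the cost of replacing $\delta$ by $\delta/(2+\log_2n)$ in $\lambda$ and $\lambda_K$.*

**Theorem 2 (matching lower bounds).** *Let $M\ge M_0(s,r)$, $d\ge7$, $\log d\le n$ and $2\le K\le sd$. Let $\mathcal C$ be $\mathcal P$ or $\mathcal Q$, restricted to at most $K$ factors. Put $K_*=K$ if $r\le1$, and $K_*=2$ if $r>1$.*

*(a) For every estimator there is a law in $\mathcal C$ under which, with probability at least $1/5$,*
$$\operatorname{dist}(\hat A,A)\ge c\big[(\log K_*/n)^{r/(2r+1)}+(\log d/n)^{r/(r+1)}\big].$$
*For $\mathcal P$ this remains true under the further restriction $\eta(A)\ge1/4$.*

*(b) Every estimator of the support fails with probability at least $1/5$ under some law in $\mathcal C$ with $\eta(A)\ge c(\log d/n)^{r/(r+1)}$.*

*(c) If $r>1$, every law in $\mathcal P\cup\mathcal Q$ has at most $C$ factors. Hence, for fixed $\delta<1/5$, Theorem 1 is rate-optimal for every $r>0$.*

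For fixed $s$, $\gamma$ and $\delta$, the comparison with [1] is as follows.

| | Boulin–Bücher [1] | This paper |
|---|---|---|
| Structure of $A$ | pure variables | separated columns |
| Smallest loading needed for $\hat K=K$ and the error bound | $(\log d/n)^{r/(2r+1)}$ | no condition |
| Smallest loading needed for support recovery | $(\log d/n)^{r/(2r+1)}$ | $\psi$, optimal |
| Estimation error | $(\log d/n)^{r/(2r+1)}$ | $\varphi+\psi$, optimal |
| Computation | maximum clique | polynomial time |

The last four improvements hold under the bias condition of [1] itself. For bounded $K$, the error rate does not depend on the dimension as long as $\log d\le n^{r/(2r+1)}$. When $\log K\asymp\log d$, it agrees with the rate of [1]. Almost sure versions follow by taking $\delta=n^{-2}$.

The rates also hold in the row-wise Euclidean loss of [1]. If the entrywise error is $\varepsilon$, keeping the $s$ largest entries of each row leaves at most $2s$ nonzero errors per row, each at most $2\varepsilon$.

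**Without pure variables, a pairwise bias condition cannot suffice.** Let $V$ be uniform on $(0,1)$, and let $S$ be an independent uniformly random subset of $\{1,2,3\}$ of even size. Put $U_j=V/2$ for $j\in S$ and $U_j=(1+V)/2$ otherwise. Define a second law by drawing $S$ from the subsets of odd size when $V\le\tau$.

The two laws have the same bivariate margins. Both have $\beta_2(u)=0$ for $u\le1/2$, $s=2$ and $\gamma(A)=1/4$. Their columns are $\frac12\mathbf 1_S$ for the nonempty even sets and the odd sets respectively, so $K=3$ and $K=4$. Their total variation distance is at most $\tau$, which is arbitrary.

I do not claim that the order $2s$ in $\mathcal Q$, or the dependence of the constants on $s$ and $\gamma$, is optimal.

## 2. Concentration

Throughout, $k$ is a positive integer and $t=k/n$. Let $\rho_{ij}$ be the rank of $X_{ij}$ in coordinate $j$, with rank 1 for the largest value. Put
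$$E_j(x)=\{u\in(0,\infty]^d:u_j\le x\},\qquad\hat E_j(q)=\{i:\rho_{ij}\le q\}.$$
For a measurable $F\subset(0,\infty]^d$ write $P(F)=\mathbb P(U\in F)$. We identify $F$ with the index set $\{i:U_i\in F\}$, so that $|F|$ is a sample count.

Bernstein's inequality [13] gives, for fixed $F$ and with probability at least $1-2e^{-x}$,
$$\big||F|-nP(F)\big|\le\sqrt{2nP(F)x}+x\le\tfrac12nP(F)+2x. \tag{2}$$

**Lemma 3.** *For $h\in(0,1/2]$ there is $C_h$ such that, with probability at least $1-\delta/3$, we have $|\log(nU_{ij}/\rho_{ij})|\le h$ whenever $\rho_{ij}\ge C_h\lambda$. On this event,*
$$E_j\big(q/(2n)\big)\subset\hat E_j(q)\subset E_j(2q/n)\qquad(C_h\lambda\le q\le n). \tag{3}$$

*Proof.* Suppose the $q$th order statistic of coordinate $j$ of $U$ lies outside $[e^{-h}q/n,e^hq/n]$. Then one of the counts $|E_j(e^{\pm h}q/n)|$ deviates from its mean by at least $(1-e^{-h})q$. By (2) this has probability at most $4e^{-c_hq}$. Sum over $j$ and $q\ge C_h\lambda$. Finally, (3) follows from $e^h<2$. ∎

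The next lemma is the reason that $\log d$ can be replaced by $\log K$: variables with similar rows are extreme on almost the same observations. The proof uses standard chaining [13].

**Lemma 4.** *Fix measurable sets $G_1,\dots,G_K$. Let $\mathcal F$ consist of all sets $E_j(t)\cap E_\ell(t)$ and $E_j(t)\cap G_a$. Put*
$$H=\min\{s\log(2K),\log(d+K)\},\qquad\xi=\frac{H+\log(1/\delta)}k,\qquad\lambda'=\log\frac{d+K}\delta.$$
*If $\beta_\chi(t)\le\beta\le1$ and $k\ge\lambda'$, then with probability at least $1-\delta/3$,*
$$\Delta:=\frac1k\max_{F\in\mathcal F}\big||F|-nP(F)\big|\le C\big(\sqrt\xi+\beta+\lambda'/k\big),$$
*where $C$ is an absolute constant.*

*Proof.* Since the rows sum to one, $2-2\chi(j,\ell)=\|A_{j\cdot}-A_{\ell\cdot}\|_1$. Hence
$$P\big(E_j(t)\triangle E_\ell(t)\big)\le t\big(\|A_{j\cdot}-A_{\ell\cdot}\|_1+2\beta\big).$$
For an integer $q\ge0$, round all entries of $A$ down to multiples of $2^{-q}/K$. Rows with the same rounding are within $2^{-q}$ in $\ell_1$. There are at most $\min\{d,(2^{q+1}K^2)^s\}$ distinct rounded rows; choose one row index to represent each.

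Replacing the row indices in $F\in\mathcal F$ by their representatives gives a set $F_q$ with $P(F\triangle F_q)\le2t(2^{-q}+2\beta)$. As $F$ varies, $F_q$ takes at most $e^{C(q+1)H}$ values.

Let $Q\ge0$ be the largest integer with $2^{-Q}\ge\max(\xi,\beta)$. With $F_{-1}=\emptyset$, write
$$\mathbf 1_F=\sum_{q=0}^Q(\mathbf 1_{F_q}-\mathbf 1_{F_{q-1}})+(\mathbf 1_F-\mathbf 1_{F_Q}).$$
For $q\le Q$, the sets $F_q\setminus F_{q-1}$ and $F_{q-1}\setminus F_q$ have probability at most $Ct2^{-q}$ and take at most $e^{C(q+1)H}$ values. Apply (2) to all of them with $x=C(q+1)k\xi$. Outside an event of probability $2^{-q}\delta/12$, the $q$th term contributes to $\Delta$ at most
$$C\Big(\sqrt{2^{-q}(q+1)\xi}+(q+1)\xi\Big)\le C(q+1)2^{-q/2}\sqrt\xi,$$
because $\xi\le2^{-q}$. These bounds sum to $C\sqrt\xi$.

The sets $F\setminus F_Q$ and $F_Q\setminus F$ have probability at most $Ct(\xi+\beta)$. Apply the second bound in (2) with $x=C\lambda'$. Outside an event of probability $\delta/6$, the last term contributes at most $C(\xi+\beta+\lambda'/k)$. Since $\xi\le1$, the lemma follows. ∎

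The sets $\hat E_j(k)$ and $E_j(t)$ are nested, so
$$|\hat E_j(k)\triangle E_j(t)|=\big||E_j(t)|-k\big|\le k\Delta. \tag{4}$$

## 3. The pure variable case

Let $\hat\chi(j,\ell)=|\hat E_j(k)\cap\hat E_\ell(k)|/k$. We replace the clique search of [1] by a noise-tolerant form of the classical test for a simplicial vertex of a graph.

**Algorithm P$(k,\kappa)$.**

1. Call $j$ a *candidate* if there are no $\ell,\ell'$ with $\hat\chi(j,\ell)>25\kappa$, $\hat\chi(j,\ell')>25\kappa$ and $\hat\chi(\ell,\ell')\le\kappa$.
2. Greedily choose an inclusion-maximal set of candidates $p_1,\dots,p_{\hat K}$ with pairwise $\hat\chi<1/6$.
3. Set $\hat A_{ja}=\hat\chi(j,p_a)$ if this exceeds $\kappa$, and $\hat A_{ja}=0$ otherwise.

The running time is $O(dn\log n+d^2k+d^3)$.

**Theorem 5.** *There is an absolute constant $C$ with the following property. Suppose $\gamma(A)=1$ and*
$$C\big(\beta_\chi(2t)+\lambda/k\big)\le\kappa\le10^{-4}/s.$$
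*Then, with probability at least $1-\delta$, Algorithm P gives $\hat K=K$ and $\operatorname{dist}(\hat A,A)\le C(s\kappa+\sqrt\xi)$, with $\xi$ as in Lemma 4. If also $\eta(A)>104\kappa$, the support is recovered exactly and $s\kappa$ may be replaced by $\kappa$ in the error bound.*

*Proof.* Apply (2) with $x=C\lambda$ to all sets $E_j(y)\cap E_\ell(y)$ with $y\in\{t/2,2t\}$. Use also Lemma 3 with $h=1/2$, and Lemma 4 with all $G_a$ empty; here $K\le d$. With probability at least $1-\delta$, (3) and (4) then give, for all pairs,
$$\tfrac14\chi-\kappa\le\hat\chi\le3\chi+\kappa,\qquad|\hat\chi-\chi|\le\beta_\chi(t)+3\Delta\le C(\kappa+\sqrt\xi). \tag{5}$$

*Every pure variable is a candidate.* Let $A_{ja}=1$. If $\hat\chi(j,\ell)$ and $\hat\chi(j,\ell')$ exceed $25\kappa$, then $A_{\ell a}=\chi(j,\ell)>8\kappa$, and likewise $A_{\ell'a}>8\kappa$. Thus $\chi(\ell,\ell')>8\kappa$ and $\hat\chi(\ell,\ell')>\kappa$.

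*A candidate has at most one entry above $104\kappa$.* If row $j$ had two, take $\ell,\ell'$ to be pure variables of those two factors. By (5) they would disqualify $j$.

So each candidate has a dominant factor, with loading at least $1-104s\kappa$. Two candidates with the same dominant factor have $\chi\ge1-104s\kappa$, hence $\hat\chi>1/6$. Two with different dominant factors have $\chi\le208s\kappa$, hence $\hat\chi<1/6$. Step 2 therefore selects exactly one $p_a$ for each factor $a$. Moreover,
$$|\chi(j,p_a)-A_{ja}|\le1-A_{p_aa}\le104s\kappa,$$
and (5) gives the error bound.

If $\eta(A)>104\kappa$, every candidate is pure, so $\chi(j,p_a)=A_{ja}$. By (5), step 3 then keeps exactly the positive entries. ∎

## 4. Removing the pure variable assumption

A pure variable serves only to mark the observations on which one factor is extreme. We construct such a set of observations directly, by splitting the largest observations of each variable according to ratios of ranks. Clustering the angles of extremes goes back to [6, 7]. Here we use one coordinate at a time, since in high dimension every observation may be atypical in some coordinate.

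In this section, constants depend only on $s$ and $\gamma$. Let $D$ be the least power of 2 with $D\ge64s/\gamma$. Let $h$ be the largest power of $1/2$ with $h\le\gamma/(5sD)$. Put
$$\nu=\kappa k,\qquad N_j=\hat E_j(Dk),\qquad\hat\omega_{j\ell}(i)=\frac{\rho_{ij}}{\rho_{ij}+\rho_{i\ell}}.$$

**Algorithm G$(k,\kappa)$.**

1. For each $j$, grow a tree from the single leaf $N_j$. For $\ell\in[d]$ and $z\in h\mathbb Z\cap[0,1]$, a leaf may be split into its points with $\hat\omega_{j\ell}\le z$ and those with $\hat\omega_{j\ell}>z$. The split is *allowed* if both parts have more than $2s\nu$ points and at most $\nu$ points of the leaf have $|\hat\omega_{j\ell}-z|\le2h$. Perform allowed splits, in any order, until none remains or there are $s$ leaves.
2. Call a leaf *large* if it has at least $14sk$ points. From the large leaves of all trees, greedily choose an inclusion-maximal family $L_1,\dots,L_{\hat K}$ whose pairwise intersections have fewer than $\gamma k/8$ points.
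3. Set $\hat A_{\ell a}=|L_a\cap\hat E_\ell(k)|/k$ if this exceeds $8s^2\kappa$, and $\hat A_{\ell a}=0$ otherwise.

The running time is $O(dn\log n+d^2k)$.

**Theorem 6.** *There is $C=C(s,\gamma)$ with the following property. Suppose $\gamma(A)\ge\gamma$ and*
$$C\big(\beta_{2s}(Ct)+\lambda/k\big)\le\kappa\le\gamma/(128s^2).$$
*Then, with probability at least $1-\delta$, Algorithm G gives $\hat K=K$ and*
$$\operatorname{dist}(\hat A,A)\le C\big(\kappa+\sqrt{\lambda_K/k}\big).$$
*Under the same matching of columns, $A_{\ell a}=0$ implies $\hat A_{\ell a}=0$, and $A_{\ell a}>64s^2\kappa$ implies $\hat A_{\ell a}>0$.*

For the proof, put $T_0=2Dt$, $T=DT_0/h$ and $\beta=\beta_{2s}(T)$. For large $C$, the hypothesis ensures $T\le1$ and the conditions of Lemmas 3 and 4.

### 4.1 From distribution functions to total variation

*Ray $a$* is the curve $v\mapsto u^a(v)=(v/A_{ja})_{j\in[d]}$, $v>0$, in $(0,\infty]^d$. Let $\Lambda$ be the sum over $a$ of the images of Lebesgue measure under these maps. Then $\Lambda(u_j\le x_j\ \forall j\in J)=R_J(x)$.

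Use the grid $\{t2^{hi}:i\in\mathbb Z\}$. It contains every $2^it$, and in particular $T_0$ and $T$. For $y\le T$ let $\langle y\rangle$ be the smallest grid point that is at least $y$. For $y>T$ let $\langle y\rangle=\infty$. Write $\langle u\rangle_J=(\langle u_\ell\rangle)_{\ell\in J}$.

A *$J$-set* is a set whose indicator depends only on $\langle u\rangle_J$ and vanishes when all these coordinates are infinite.

**Lemma 7.** *If $\Gamma$ is a $J$-set and $|J|\le2s$, then $|P(\Gamma)-\Lambda(\Gamma)|\le C\beta t$.*

*Proof.* Let $m=2s$ and $\emptyset\ne I\subset J$. An *$I$-cell of level $y$* is a set
$$\{u:2^{-h}x_\ell<u_\ell\le x_\ell\ \forall\ell\in I\},$$
where the $x_\ell$ are grid points with $\max_\ell x_\ell=y\le T$. By inclusion–exclusion, its $P$-measure and $\Lambda$-measure differ by at most $2^m\beta y$.

Only rays $a\in\bigcap_{\ell\in I}S_\ell$ meet an $I$-cell, and there are at most $s$ of them. On such a ray, level $y$ corresponds to an interval $2^{-h}v_0<v\le v_0$. On this interval each coordinate has at most two rounded values. So at most $s2^m$ cells of level $y$ have positive $\Lambda$-measure.

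The levels form a geometric sequence. Summing over all $I$-cells therefore gives $\sum(\Lambda-P)_+\le C\beta T$. The cells partition $\{u_\ell\le T\ \forall\ell\in I\}$, so $\sum(P-\Lambda)\le\beta T$. Hence
$$\sum_{I\text{-cells}}|P-\Lambda|=2\sum(\Lambda-P)_++\sum(P-\Lambda)\le C\beta t. \tag{6}$$

Write $\mathbf 1_\Gamma(u)=f(\langle u\rangle_J)$, and put $f_I(y)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}f(y_{I'},\infty_{J\setminus I'})$. Then $f_\emptyset=0$ and $|f_I|\le2^m$. Möbius inversion gives
$$\mathbf 1_\Gamma(u)=\sum_{\emptyset\ne I\subset J}f_I(\langle u\rangle_I)\,\mathbf 1\{u_\ell\le T\ \forall\ell\in I\}.$$
Integrate against $P-\Lambda$ and use (6). ∎

### 4.2 An event for each factor

For $u_j<\infty$ let $\omega_{j\ell}(u)=u_j/(u_j+u_\ell)$. On ray $a\in S_j$ this has the constant value $\omega^a_{j\ell}=A_{\ell a}/(A_{ja}+A_{\ell a})$. We need two facts about these angles.

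First,
$$\langle u\rangle_{\{j,\ell\}}=\langle u'\rangle_{\{j,\ell\}}\ \text{ and }\ u_j\le hT\quad\Longrightarrow\quad|\omega_{j\ell}(u)-\omega_{j\ell}(u')|\le h. \tag{7}$$
Indeed, $hT$ is a grid point, so $u'_j\le hT$ as well. If $u_\ell,u'_\ell>T$, both angles lie in $[0,h]$. Otherwise the values of $\log(u_j/u_\ell)$ and $\log(u'_j/u'_\ell)$ differ by at most $2h$, and the angle is a $\frac14$-Lipschitz function of this logarithm.

Second, for distinct $a,b\in S_j$,
$$\max_\ell|\omega^a_{j\ell}-\omega^b_{j\ell}|\ge\gamma A_{ja}/2. \tag{8}$$
To see this, put $\mu_{p\ell}=A_{pa}A_{\ell b}-A_{pb}A_{\ell a}$. Then
$$|\omega^a_{j\ell}-\omega^b_{j\ell}|=\frac{|\mu_{j\ell}|}{(A_{ja}+A_{\ell a})(A_{jb}+A_{\ell b})}\ge|\mu_{j\ell}|,$$
since the two factors in the denominator sum to at most 2. The identity $A_{ja}\mu_{p\ell}=A_{pa}\mu_{j\ell}-A_{\ell a}\mu_{jp}$ gives $\gamma A_{ja}\le2\max_\ell|\mu_{j\ell}|$, which proves (8).

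For each $a$ choose a row $j_a$ with $A_{j_aa}\ge\gamma$. By (8), each $b\in S_{j_a}\setminus\{a\}$ has a coordinate $\ell$ with $|\omega^a_{j_a\ell}-\omega^b_{j_a\ell}|\ge\gamma^2/2>h$. Let $J_a$ consist of $j_a$ and one such coordinate for each $b$, so that $|J_a|\le s$. Define
$$\Gamma_a(J)=\{u:\langle u\rangle_J=\langle u^a(v)\rangle_J\text{ for some }0<v\le T_0\},\qquad G_a=\Gamma_a(J_a).$$
Every $u\in G_a$ has $u_{j_a}\le hT$, because $T_0/\gamma\le hT$. So $G_a$ is a $J_a$-set. It contains $u^a(v)$ for all $v\le T_0$.

No other ray $b$ meets $G_a$. Otherwise $b\in S_{j_a}$, and (7) would contradict the choice of $J_a$. Consequently,
$$\Lambda\big(G_a\cap E_\ell(y)\big)=A_{\ell a}y\qquad(y\le T_0). \tag{9}$$

Call a pair $(j,a)$ *strong* if $A_{ja}\ge4/D$. Each of the following sets has probability at most $C\beta t$:

- (i) $G_a\cap G_b$, for $a\ne b$;
- (ii) $(G_a\cap E_j(T_0))\setminus\Gamma_a(\{j,\ell\})$, for $a\in S_j$ and any $\ell$;
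- (iii) $(G_a\cap E_\ell(2t))\setminus E_j(Dt/2)$, for strong $(j,a)$ and any $\ell$;
- (iv) $E_j(T_0)\setminus\bigcup_{a\in S_j}G_a$.

The first three are $J$-sets with $|J|\le2s$, and they meet no ray. For (ii), note that $u^a(v)\in E_j(T_0)$ forces $v\le T_0$. For (iii), note that $u^a(v)\in E_\ell(2t)$ forces $v\le2t\le A_{ja}Dt/2$. Lemma 7 therefore bounds their probabilities.

By Bonferroni's inequality, the probability of (iv) is at most
$$T_0-\sum_{a\in S_j}P(G_a\cap E_j(T_0))+\sum_{a,b\in S_j,\ a<b}P(G_a\cap G_b).$$
This is at most $C\beta t$ by (9), Lemma 7 and $\sum_aA_{ja}=1$.

### 4.3 The good event

Apply (2) with $x=C\lambda$ to the sets (i)–(iv), and to $G_a\cap E_j(y)$ for $y\in\{t/2,2t,Dt/2,2Dt\}$. There are at most $Cd^3$ such sets. Intersect with the events of Lemma 3, for the present $h$, and Lemma 4, for the present $G_a$. The resulting event has probability at least $1-\delta$, and on it each set (i)–(iv) contains at most $C(k\beta+\lambda)$ observations.

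If the constant in Theorem 6 is large enough, the following properties hold on this event.

**(G1)** $|G_a\cap G_b|\le\nu$ for $a\ne b$.

**(G2)** For $q\in\{k,Dk\}$ and all $j,a$,
$$\tfrac14qA_{ja}-\nu\le|G_a\cap\hat E_j(q)|\le3qA_{ja}+\nu.$$

**(G3)** $|(G_a\cap\hat E_\ell(k))\setminus N_j|\le\nu$ for strong $(j,a)$ and all $\ell$.

**(G4)** Each $N_j$ has a partition into classes $N_{ja}$, $a\in S_j$, with $|N_{ja}\triangle(N_j\cap G_a)|\le\nu$. Call $i\in N_{ja}$ *$\ell$-bad* if $|\hat\omega_{j\ell}(i)-\omega^a_{j\ell}|>2h$. For each $\ell$, at most $\nu$ points of $N_j$ are $\ell$-bad.

Property (G1) follows from (i). Property (G2) follows from (2), (3), (9) and Lemma 7. Property (G3) follows from (iii) and (3).

For (G4), note that $N_j\subset E_j(T_0)$ by (3). Give $i\in N_j$ a label $a\in S_j$ with $i\in G_a$ if one exists, and an arbitrary label in $S_j$ otherwise. The counts of (i) and (iv) bound the symmetric differences.

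Now suppose that $i\in N_{ja}$ lies in neither (ii) nor (iv). Then (7) gives $|\omega_{j\ell}(U_i)-\omega^a_{j\ell}|\le h$. If both ranks $\rho_{ij},\rho_{i\ell}$ are at least $C_h\lambda$, Lemma 3 gives $|\hat\omega_{j\ell}(i)-\omega_{j\ell}(U_i)|\le h/2$. So at most $C(k\beta+\lambda)\le\nu$ points are $\ell$-bad.

### 4.4 Proof of Theorem 6

We work on the good event. Recall that $128s^2\nu\le\gamma k$.

**Step 1: splits nearly respect the classes.** Fix the tree of variable $j$. Assign to each $a\in S_j$ a *home* leaf, initially $N_j$. When the home of $a$ is split at $(\ell,z)$, its new home is the part on the side of $z$ containing $\omega^a_{j\ell}$. A point of $N_{ja}$ is *stray* if it is not in the home of $a$.

A point that becomes stray in a split is either $\ell$-bad or has $|\hat\omega_{j\ell}-z|\le2h$. So an allowed split creates at most $2\nu$ strays, and there are at most $2(s-1)\nu$ strays at the end.

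**Step 2: strong classes are isolated.** We claim that if $(j,a)$ is strong, the final home $L$ of $a$ satisfies
$$|L\triangle(N_j\cap G_a)|\le6s^2\nu. \tag{10}$$
By (G2) and (G4), $|N_{ja}|\ge k-2\nu>4s\nu$. Suppose that another label $b$ with $|N_{jb}|>4s\nu$ also has home $L$.

Then the tree has fewer than $s$ leaves. Indeed, if it had $s$ leaves, each would contain more than $2s\nu$ points, hence a point that is not stray. Each leaf would then be a home, and no two labels could share one.

By (8) there is $\ell$ with $|\omega^a_{j\ell}-\omega^b_{j\ell}|\ge2\gamma/D\ge10sh$. Between these two values, the numbers $\omega^{a'}_{j\ell}$, $a'\in S_j$, leave a gap of length at least $10h$. Choose $z\in h\mathbb Z$ in this gap at distance more than $4h$ from its ends.

Every point with $|\hat\omega_{j\ell}-z|\le2h$ is $\ell$-bad, so there are at most $\nu$ such points. On each side of $z$, the leaf $L$ has more than $4s\nu-2(s-1)\nu-\nu>2s\nu$ points. So the split at $(\ell,z)$ is allowed, contradicting termination.

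Thus every other class with home $L$ has at most $4s\nu$ points. Hence $|L\triangle N_{ja}|\le2s\nu+4s^2\nu\le5s^2\nu$, and (G4) gives (10).

Combining (10) with (G3), for every $\ell$,
$$\big|(L\cap\hat E_\ell(k))\triangle(G_a\cap\hat E_\ell(k))\big|\le7s^2\nu. \tag{11}$$
We say that such a leaf *represents* $a$.

**Step 3: the large leaves represent exactly the factors.** Let $L$ be a large leaf of tree $j$. It has at least $13sk$ points that are not stray, so it is the home of some $a$ with $|N_{ja}|\ge13k$. By (G2) and (G4), $13k\le3DkA_{ja}+2\nu$. So $(j,a)$ is strong and $L$ represents $a$.

Conversely, $(j_a,a)$ is strong for every $a$. By (G2) and (10), the home of $a$ in tree $j_a$ has at least $D\gamma k/4-7s^2\nu\ge14sk$ points. It is therefore large.

**Step 4: duplicates are removed.** By (10) and (G1), leaves representing different factors share at most $13s^2\nu<\gamma k/8$ points. By (11) with $\ell=j_a$ and (G2), leaves representing the same factor $a$ share at least $\gamma k/4-15s^2\nu>\gamma k/8$ points. The algorithm therefore keeps exactly one leaf $L_a$ for each factor, and $\hat K=K$.

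**Step 5: the entries.** Put $y_{\ell a}=|L_a\cap\hat E_\ell(k)|/k$. By (11) and (G2), $y_{\ell a}\le8s^2\kappa$ if $A_{\ell a}=0$, and $y_{\ell a}>8s^2\kappa$ if $A_{\ell a}>64s^2\kappa$. By (11), (4), (9) and Lemma 7,
$$|y_{\ell a}-A_{\ell a}|\le7s^2\kappa+2\Delta+C\beta.$$
Lemma 4 gives $\Delta\le C(\kappa+\sqrt{\lambda_K/k})$, and thresholding adds at most $8s^2\kappa$. ∎

## 5. Proof of Theorem 1

Use Algorithm P and $\beta=\beta_\chi$ for $\mathcal P$. Use Algorithm G and $\beta=\beta_{2s}$ for $\mathcal Q$. By Theorems 5 and 6, there are $C_1,C_2,c_1$, depending only on $s,\gamma$, such that
$$C_1\big(\beta(C_1k/n)+\lambda/k\big)\le\kappa\le c_1 \tag{12}$$
implies, with probability at least $1-\delta$, that $\hat K=K$ and the error is at most $C_2(\kappa+\sqrt{\lambda_K/k})$. The support is exact if $\eta(A)>C_2\kappa$.

For (b), take $k_1=\lceil n(\lambda/n)^{1/(r+1)}\rceil$ and $\kappa=C\psi$. Condition (12) holds when $\lambda\le cn$. Call the output $\tilde A$. This run also gives $K$, whatever the value of $\eta(A)$.

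For (a), use this value of $K$ and run the algorithm again with
$$k_2=\max\big\{k_1,\lceil n(\lambda_K/n)^{1/(2r+1)}\rceil\big\},\qquad\kappa=C(\varphi+\psi).$$
Since $K\le sd$, condition (12) holds again, and the error is at most $C(\varphi+\psi)$. When the first run succeeds, the second uses these deterministic parameters. A union bound with $\delta/2$ for each run proves (a) and (b).

For unknown $r,M$ we use Lepski's method [14]. Replace $\delta$ by $\delta/(2+\log_2n)$ in every run. First obtain $K$ from a run with $\kappa=c_1$ and $k=\lceil2C_1\lambda/c_1\rceil$, which satisfies (12) when $\lambda\le cn$.

Put $\varepsilon_k=\sqrt{\lambda_K/k}+\lambda/k$. Consider the powers of two $k\le n$ with $2C_1\varepsilon_k\le c_1$, and compute $\hat A_k$ with $\kappa=2C_1\varepsilon_k$. Let $k^*$ be the largest of them with $\beta(C_1k/n)\le\varepsilon_k$. Since $\varepsilon_{k_2}\asymp(k_2/n)^r\asymp\varphi+\psi$, the value $k^*$ exists and is at least a constant multiple of $k_2$.

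By monotonicity, (12) holds for all these $k\le k^*$. So, with probability at least $1-\delta$, each such $\hat A_k$ has error at most $C_3\varepsilon_k$, where $C_3=C_2(2C_1+1)$.

Select the largest $k$ for which $\operatorname{dist}(\hat A_k,\hat A_{k'})\le2C_3\varepsilon_{k'}$ for all smaller $k'$ in the list. Each comparison is a bipartite matching problem. The selected value is at least $k^*$, so its error is at most $3C_3\varepsilon_{k^*}\le C(\varphi+\psi)$. ∎

## 6. Proof of Theorem 2

We use Fano's inequality [15] in the following form. If $N\ge4$ and $n\,\mathrm{KL}(P_i\|P_0)\le\frac14\log N$ for $i=1,\dots,N$, then every procedure misidentifies $i$ with probability at least $1/4$ under some $P_i$. If the loading matrices are pairwise $\epsilon/2$ apart, every estimator thus has error at least $\epsilon/4$ with that probability.

All our laws are those of $X=-W$, where $W$ is positive with continuous margins. We check membership in the classes as follows. Suppose $B\ge0$ has row sums $\sigma_j\in[1/2,2]$ and
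$$\Big|\mathbb P(W_j\le w_j\ \forall j\in J)-\sum_a\min_{j\in J}B_{ja}w_j\Big|\le C_{|J|}\|w\|_\infty^{1+r}\qquad(\|w\|_\infty\le1/4). \tag{13}$$
The events $\{U_j\le x_j\}$ and $\{W_j\le x_j/\sigma_j\}$ are nested, and for $x_j\le1/8$ their probabilities differ by $O(x_j^{1+r})$. So $X$ has loadings $B_{ja}/\sigma_j$ and $\beta_{2s}(u)\le M_0(s,r)u^r$; the bound is trivial for $\|x\|_\infty>1/8$. If all $\sigma_j=1$, then (13) for $|J|\le2$ and equal $w_j$ suffices in the same way to bound $\beta_\chi$.

Every matrix below has pure variables and at most two nonzero entries per row. Unless stated otherwise, $V$ is uniform on $(0,1)$.

### 6.1 The term in $d$, and part (b)

Let $\epsilon=c(\log d/n)^{r/(r+1)}$ and $\tau=\epsilon^{1+1/r}$. Given $V$, let $Z_3,\dots,Z_d$ be independent Bernoulli variables with mean $\min\{1,((1-V)/\tau)^r\}$. Put $W_1=V$, $W_2=1-V$ and, for $\ell\ge3$,
$$W_\ell=\begin{cases}\min\{V,(1-V)/\epsilon\},&Z_\ell=1,\\ V,&Z_\ell=0.\end{cases}$$
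This defines $P_0$. For $j\ge3$, obtain $P_j$ by setting $Z_j\equiv1$.

Under $P_j$, for $\ell\notin\{1,2,j\}$, the events $\{W_\ell\le w\}$ and $\{V\le w\}$ differ with probability at most $\epsilon w(\epsilon w/\tau)^r=w^{1+r}$. So (13) holds with $B_{2\cdot}=(0,1)$, $B_{j\cdot}=(1,\epsilon)$ and all other rows $(1,0)$.

Thus $P_j\in\mathcal P\cap\mathcal Q$, with $\eta(A)=\epsilon/(1+\epsilon)$. The matrices have different supports and are pairwise at least $\epsilon/2$ apart. By data processing,
$$\mathrm{KL}(P_j\|P_0)\le\int_0^\tau r\log(\tau/v)\,dv=r\tau.$$
For small $c$, Fano's inequality applies. This proves (b) and the term in $d$ in (a).

### 6.2 The term in $K$

Let $N=\lfloor\min(K_*/2,d/3)\rfloor$, $\epsilon=c(\log(4N)/n)^{r/(2r+1)}$ and $\tau=\epsilon^{1/r}$. Take $c$ small enough that $\epsilon\le1/8$ and $\tau\le1/2$.

Under $P_0$, let $W$ consist of $N$ independent blocks $(V,\,1-V,\,\min(V,1-V))$, followed by copies of the first coordinate. For each block and each $\theta\in\{\epsilon,2\epsilon,3\epsilon,4\epsilon\}$, form an alternative by giving the $V$ of that block density $1+\theta$ on $(0,\tau)$, density $1-\theta$ on $(1-\tau,1)$, and density 1 elsewhere.

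For $y\le1/4$,
$$|\mathbb P(V\le y)-(1+\theta)y|\le\theta y\,\mathbf 1\{y>\tau\}\le4y^{1+r},$$
and similarly at the other endpoint. So (13) holds within the block, with rows $(1+\theta,0)$, $(0,1-\theta)$ and $(1+\theta,1-\theta)$. If $J$ meets two blocks, then $r\le1$, the sum in (13) is zero, and the probability is $O(\|w\|_\infty^2)$.

All $4N$ alternatives therefore lie in $\mathcal P\cap\mathcal Q$ and have $\eta(A)\ge1/4$. Their matrices are pairwise at least $\epsilon/2$ apart. Their divergence from $P_0$ is at most the chi-square divergence $2\tau\theta^2\le32\epsilon^{2+1/r}$. Fano's inequality applies for small $c$, and $\log(4N)\ge c\log K_*$.

Using whichever of §6.1 and §6.2 gives the larger bound proves the first assertion of (a).

### 6.3 The term in $d$ for $\mathcal P$ with $\eta(A)\ge1/4$

Take $\epsilon\le1/2$ as in §6.1. Put $W_1=V$, $W_2=1-V$ and $W_3=2\min(V,1-V)$. Given $V$, independently for $\ell\ge4$, let $W_\ell=W_2$ with probability $\min(\epsilon,W_3^r)$, and $W_\ell=W_3$ otherwise. This defines $P_0$. The events $\{W_\ell\le w\}$ and $\{W_3\le w\}$ differ with probability at most $(2w)^{1+r}$.

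For $j\ge4$, obtain $P'_j$ by changing this probability to $\epsilon$ in coordinate $j$. Since $W_3$ is uniform,
$$\mathrm{KL}(P'_j\|P_0)\le\int_0^{\epsilon^{1/r}}\epsilon\log(\epsilon/w^r)\,dw=r\epsilon^{1+1/r}.$$
So Fano's inequality applies to the laws $P'_j$.

Let $A$ have rows $A_{1\cdot}=(1,0)$, $A_{2\cdot}=(0,1)$, $A_{j\cdot}=\big(\frac{1-\epsilon}2,\frac{1+\epsilon}2\big)$, and all other rows $(\frac12,\frac12)$. Under $P'_j$, for $w\le1/4$, consider the events $\{W_\ell\le w\}$ with $\ell\in\{1,2,3,j\}$. Intersected with $\{V<1/2\}$, they are nested and have probabilities $A_{\ell1}w$. Intersected with $\{V>1/2\}$, they are nested and have probabilities $A_{\ell2}w$. Hence (13) holds with $B=A$ for $|J|\le2$ and equal arguments.

It remains to make the full limit (1) correct. Put $\tau_0=1/(100n)$. On each of the events $\{V<\tau_0\}$ and $\{V>1-\tau_0\}$, replace $W_j$ by the increasing function of $W_3$ that has the same conditional law. Call the resulting law $P_j$.

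This quantile rearrangement preserves the inequality $W_j\ge W_3$ on the first event, and the inequalities $W_3/2\le W_j\le W_3$ on the second. So it preserves the nesting and the probabilities above. Near zero, the two increasing functions are $W_3/(1-\epsilon)$ and $W_3/(1+\epsilon)$. Thus $P_j$ has loading matrix $A$, lies in $\mathcal P$, and has $\eta(A)\ge1/4$.

The matrices for different $j$ are $\epsilon/2$ apart. The $n$-fold products of $P_j$ and $P'_j$ are within $2n\tau_0=1/50$ in total variation. Since $1/4-1/50>1/5$, this and §6.2 complete the proof of (a).

### 6.4 Part (c)

For $\mathcal P$, let $F_a=E_{j_a}(t)$, where $j_a$ is pure for $a$. For $\mathcal Q$, let $F_a=G_a\cap E_{j_a}(t)$; the construction in §§4.1–4.2 is valid for every small real $t$. In both cases, for small $t$,
$$\gamma t/2\le P(F_a)\le t,\qquad P(F_a\cap F_b)\le Ct^{1+r}\quad(a\ne b).$$
If the law has $K$ factors, the Cauchy–Schwarz inequality for $\sum_a\mathbf 1_{F_a}$ gives
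$$(K\gamma t/2)^2\le Kt+CK^2t^{1+r}.$$
For $r>1$, fix $t$ so small that $Ct^{r-1}\le\gamma^2/8$. Then $K\le8/(\gamma^2t)$. ∎
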